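\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{all}{}
\newcommand{\head}[1]{\textbf{$\!\!$. #1:}\ }
\newcommand{\pf}{\noindent\textit{Proof.}\ }
\newcommand{\B}{\hfill$\Box$\medskip}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sA}{{\sf A}}

\begin{document}
\title{Algebraic $(m,\ast)$-transformation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let an algebraic group $G$, over an algebraically closed field $k$ of any characteristic, act on a variety with infinitely many non-trivial blocks of imprimitivity. We assume only that $G$ is sharply transitive on the $m$-tuples of points lying in distinct blocks, for some $m\ge2$. We prove that $m\le 3$ and that, up to inseparable isogeny, $G$ is an extension of $\AGL_1(k)$, $\GL_2(k)$ or $\PGL_2(k)$ by a connected unipotent group. We list all such groups whose blocks are curves; this covers every case in which the stabilizer of a block is primitive on it. The result extends the classification of algebraic $(2,2)$-transformation groups by Bartolone, Di Bartolo and Strambach, and adds a family in characteristic $2$ to their list.
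\end{abstract}

\paragraph{} For an imprimitive group, the analogue of sharp $m$-transitivity is sharp transitivity on \emph{independent} $m$-tuples, that is, on $m$-tuples of points from distinct blocks. It is familiar from Laguerre geometry and from projective lines over local rings \cite{Benz}. Finite groups satisfying conditions of this kind were studied in \cite{BMS}, and Reid \cite{Reid} classified the finite groups which are transitive on independent pairs and faithful on the set of blocks. For algebraic groups, the $2$-transitive actions are known from Knop \cite{Knop}. The imprimitive case was taken up by Bartolone, Di Bartolo and Strambach \cite{BDS}, whose classification is the strongest earlier result known to us. They take $m=2$ and make three further assumptions: the group induced on a block is sharply $2$-transitive, the group induced on the set of blocks is sharply $2$-transitive, and the orbit maps are separable. All their groups are solvable of dimension $4$.

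Here we allow every $m\ge2$ and drop all three assumptions. Whatever the dimension of the blocks, it turns out that $m\le3$, that the blocks form a curve, and that dividing by a connected unipotent normal subgroup leaves one of three classical actions. If the stabilizer of a block is primitive on it, the blocks are curves. For blocks of dimension one we obtain a complete list (see the main theorem in \S5). The solvable groups are indexed by a single exponent $e$; there is one group for each $e$, and a second one when $e$ lies in an explicit set depending on the characteristic. The only non-solvable groups are $\GL_2(k)$, for $m=2$, and $\PGL_2$ over the dual numbers or over the Witt vectors of length two, for $m=3$. No two groups of the list are isomorphic, even as abstract permutation groups.

In characteristic $0$ the list is up to biregular isomorphism; in positive characteristic it is up to purely inseparable isogeny. For solvable groups with separable orbit maps we refine it in \S6 to biregular normal forms. This gives back the groups of \cite{BDS}, together with a family in characteristic $2$ which satisfies all the hypotheses of that paper and is absent from its list. For blocks of higher dimension we prove the structure theorem and give examples, but we give no list.

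The non-solvable groups above are classical, and what is new about them is that there are no others. In characteristic $0$ the local forms of our groups occur in Lie's tables of transformation groups of the plane. In characteristic $p$, a non-split extension of $\PGL_2$ acting on a ruled surface also appears in recent work of Blanc and Terpereau \cite[Proposition 2.4.7]{BT}. The description of the solvable groups by homogeneous cocycles comes from \cite{BDS}. Recovering a group from a point stabilizer and an involution, as we do in \S4, is a standard method for sharply $3$-transitive groups, and is used over local rings in \cite{DMR}. Standard facts on affine groups are taken from \cite{Borel}, and those on non-affine groups and cross sections from \cite{Ros}. Statements of \cite{BDS} are quoted from its arXiv version.

\paragraph{\S1.} Let $k$ be algebraically closed of characteristic $p\ge0$. Varieties and algebraic groups are reduced and are identified with their sets of $k$-points. Let $G$ be an algebraic group acting morphically on a variety $\Omega$ and preserving a partition $\Ob$ of $\Omega$ into infinitely many blocks, each with more than one point. We write
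\begin{itemize}
\item[-] $\Delta_X$ for the block containing the point $X$;
\item[-] $G_X$ and $G_\Delta$ for the stabilizers of a point and of a block;
\item[-] $N$ for the \emph{inertia subgroup}, the kernel of the action on $\Ob$;
\item[-] $\Lambda_m\subset\Omega^m$ for the set of independent $m$-tuples.
\end{itemize}
We call $G$ \emph{$(m,\ast)$-imprimitive} if $m\ge2$ and $G$ is sharply transitive on $\Lambda_m$. The asterisk indicates that nothing is required of the action on a block. Such a group is faithful on $\Omega$ and transitive on $\Lambda_2$. The groups of \cite{BDS} have infinitely many blocks \cite[Proposition 4]{BDS}, so they are $(2,\ast)$-imprimitive.

A \emph{$p$-power} is an integer $p^i$, $i\geq0$, if $p>0$, and is $1$ if $p=0$. Put $\E=\Z[1/p]$ if $p>0$ and $\E=\Z$ if $p=0$. A function is \emph{$p$-regular} if its $q$-th power is regular for some $p$-power $q$. Thus the $p$-regular functions on $k^n$ are the linear combinations of monomials with non-negative exponents in $\E$. A continuous map is $p$-regular if it pulls back $p$-regular functions on open sets to $p$-regular functions. It is a \emph{$p$-isomorphism} if it also has a $p$-regular inverse. By Zariski's main theorem, a bijective morphism of smooth irreducible varieties is finite and is a $p$-isomorphism.

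Two transformation groups are \emph{equivalent} if a $p$-isomorphism of their point varieties conjugates one onto the other. We shall see that the orbit maps $G\to\Lambda_m$ are $p$-isomorphisms, so the induced isomorphism of groups is a $p$-isomorphism too. For $p=0$, equivalence is biregular isomorphism.

From now on $G$ is $(m,\ast)$-imprimitive. The first lemma is also found in \cite[\S2.1]{Reid}.

\begin{all}\head{Lemma}\label{normal}
$\Ob$ is the coarsest $G$-invariant partition of $\Omega$ with more than one part. A normal subgroup of $G$ which is not contained in $N$ is transitive on $\Omega$.
\end{all}
\pf An invariant equivalence relation which contains one independent pair contains all of them. It is then universal, because any two points are both independent of some third point. The second claim follows by applying this to the orbits of the normal subgroup.\B

\begin{all}\head{Proposition}\label{types}
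$G$ is connected and affine, $\Omega$ is irreducible and the blocks are closed. The action on $\Ob=G/G_\Delta$ is of one of the following types:
\begin{itemize}
\item[{\rm A.}] $m=2$, and $G$ induces $\AGL_1(k)$ on the affine line $\Ob$;
\item[{\rm B.}] $m=2$, and $G$ induces $\PGL_2(k)$ on the projective line $\Ob$;
\item[{\rm C.}] $m=3$, and $G$ induces $\PGL_2(k)$ on the projective line $\Ob$.
\end{itemize}
\end{all}
\pf The set $\Omega\setminus\Delta_X$ is an orbit of $G_X$. Hence $\Delta_X$ is constructible, and its stabilizer is a constructible, hence closed, subgroup. As $\Ob$ is infinite, $G^\circ\not\subset N$. So $G^\circ$ is transitive and $\Omega$ is irreducible. The map $G/G_X\to\Omega$ is a $p$-isomorphism, so we may take $\Omega=G/G_X$. The blocks are then the fibres of the morphism $\Omega\to G/G_{\Delta_X}$. Now $\Lambda_m$ is open in $\Omega^m$, hence irreducible, and $G$ acts on it freely and transitively. Therefore $G$ is connected, and the orbit maps $G\to\Lambda_m$ are finite $p$-isomorphisms.

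The quotient of $G$ by its centre is affine \cite{Ros}, and $G_X$ meets the centre trivially. So $G_X$ is affine, and $G_X^\circ$ lies in the largest connected affine subgroup $G_{\rm aff}$ of $G$. Since $G_X^\circ$ moves some block, Lemma \ref{normal} gives $G=G_{\rm aff}G_X$. The abelian variety $G/G_{\rm aff}$ is thus a quotient of an affine group, and is trivial.

By Chevalley's theorem on finite surjective morphisms, $\Lambda_m$ is affine. Its complement in the smooth variety $\Omega^m$ is non-empty, of codimension $\dim\Ob$. Choose an affine open set $W\subset\Omega^m$ meeting this complement. If $\dim\Ob\ge2$, the affine variety $W\cap\Lambda_m$ would have the same regular functions as $W$, and would equal $W$. Hence $\Ob$ is a curve.

Being homogeneous under a connected affine group, $\Ob$ is an open subset of $\PP^1$, and the action defines a morphism $\rho:G\to\PGL_2(k)$. The image is connected and $m$-transitive on $\Ob$, so it has dimension at least $m$. It is therefore a Borel subgroup or the whole of $\PGL_2(k)$, and the three types follow.\B

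\begin{all}\head{Lemma}\label{unip}
The stabilizer $N_X$ of a point in $N$ is unipotent.
\end{all}
\pf Let $s\in N_X$ be semisimple. The connected centralizer of $s$ in $G$ maps onto the connected centralizer of $\rho(s)=1$ in $\rho(G)$ \cite[9.6]{Borel}. So it is transitive on $\Ob$, and $s$ fixes a point in every block. Hence $s=1$.\B

Let $U$ be the unipotent radical of $N^\circ$. It is normal in $G$, and $G/U$ acts on the variety $\widehat\Omega=G/UG_X$ of $U$-orbits.

\begin{all}\head{Proposition}\label{AC}
In types {\rm A} and {\rm C} the group $N$ is connected and unipotent, so that $U=N$ and $\widehat\Omega=\Ob$. It is sharply transitive on the product of any $m$ distinct blocks.
\end{all}
\pf The last claim holds because $\rho(G)$ is sharply $m$-transitive. It gives $N=N_XN_Y$ for $(X,Y)\in\Lambda_2$. The finite normal subgroup $N/N^\circ$ of the connected group $G/N^\circ$ is central. So the $G$-conjugate subgroups $N_X$ and $N_Y$ have the same image in it, and $N=N^\circ N_X$. Thus the blocks are irreducible. Acting freely and transitively on a product of blocks, $N$ is connected.

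Let $r$ be the rank of the reductive group $N/U$. Its unipotent subgroups have dimension at most $\frac12(\dim N/U-r)$. By Lemma \ref{unip} it is the product of two of them. Hence $r=0$ and $N=U$.\B

\begin{all}\head{Proposition}\label{typeB}
In type {\rm B} the action of $G/U$ on $\widehat\Omega$ is equivalent to that of $\GL_2(k)$ on $k^2\setminus\{0\}$.
\end{all}
\pf The unipotent radical of $G$ lies in $N$, so $\widehat G=G/U$ is reductive. Write $\widehat G=SC$, where $S$ is the simple factor mapping onto $\PGL_2(k)$, and $C$ is the product of the connected centre and the other simple factors. Then $C$ acts trivially on $\Ob$. The group $G_X$ is connected, since it is sharply transitive on $\Omega\setminus\Delta_X$, and it is solvable by Lemma \ref{unip}. By Lemma \ref{normal} the preimage of $S$ is transitive on $\Omega$. So $\widehat G/S$ is a quotient of $G_X$, and $C$ is a central torus.

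We claim that $\widehat G$ is sharply transitive on the independent pairs of $\widehat\Omega$. Transitivity is clear. Let $\hat s\in\widehat G$ fix $UX$ and $UY$, with $(X,Y)\in\Lambda_2$. The stabilizer in $\widehat G$ of the two blocks is a maximal torus, and its preimage in $G$ is a connected solvable group with unipotent radical $U$. So $\hat s$ has semisimple preimages $s\in G_X$ and $s'\in G_Y$, and by the conjugacy of maximal tori $s=us'u^{-1}$ with $u\in U$. Then $s$ fixes $X$ and $uY$, whence $s=1$. This proves the claim. In particular $\widehat G$ is faithful on $\widehat\Omega$, and
$$3+\dim C=2\dim\widehat\Omega .$$

Let $\SL_2(k)$ act on $\widehat\Omega$ through $S$; this action is transitive. The image of $G_X$ in $\widehat G$ is a connected subgroup of the Borel subgroup fixing $\Delta_X$. It is transitive on the other blocks, so it is not a torus, and it contains the one-dimensional unipotent radical of that Borel subgroup. It follows that $\widehat\Omega$ is $\SL_2(k)$-equivariantly $p$-isomorphic to $(k^2\setminus\{0\})/\Gamma$, for a closed group $\Gamma\le k^*$ of scalars.

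The permutations of this set which commute with $\SL_2(k)$ are the scalars, so $C$ embeds in $k^*/\Gamma$. The dimension formula excludes $\Gamma=k^*$. Hence $\Gamma$ is finite, $\dim C=1$, and $C$ induces all scalars. So $\widehat G$ is the group induced by $\GL_2(k)$. For $\zeta\in\Gamma$ the matrix $\mathrm{diag}(\zeta,1)$ fixes the classes of both basis vectors. By the claim it also fixes the class of $(1,1)$, so $\zeta=1$.\B

\begin{all}\head{Proposition}\label{prim}
The blocks are irreducible, of some dimension $d\ge1$. If $G_\Delta$ is primitive on $\Delta$, then $d=1$.
\end{all}
\pf By Propositions \ref{AC} and \ref{typeB}, $G_\Delta$ is connected and solvable. This gives the first claim. The group induced on $\Delta$ is a non-trivial connected solvable affine group, so it has a closed normal subgroup of dimension $1$. If the action is primitive, this subgroup is transitive.\B

\begin{all}\head{Remark}\label{ex}{\rm
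Every type occurs for every $d\ge1$. Let $R$ be a commutative local $k$-algebra of dimension $d+1$ or, if $p>0$, the ring $W_{d+1}(k)$ of truncated Witt vectors. The group $\AGL_1(R)$ is sharply transitive on the pairs of elements of $R$ whose difference is a unit, so it has type A. It is the stabilizer of $\infty$ in $\PGL_2(R)$ acting on $\PP^1(R)$. Hence the latter group has type C, the blocks being the fibres of $\PP^1(R)\to\PP^1(k)$.

For type B let $F$ be the space of binary forms of degree $2d-3$, with $F=0$ if $d=1$. Let $F\rtimes\GL_2(k)$ act on the pairs $(w,f+F_w)$, where $w\in k^2\setminus\{0\}$, $f\in F$, and $F_w$ consists of the forms vanishing to order at least $d-1$ on the line $kw$. Sharp transitivity follows from $F=F_w\oplus F_{w'}$ for linearly independent $w,w'$.}
\end{all}

\paragraph{\S2.} We now construct the solvable groups with $d=1$. For $p>0$ let $\omega(t,y)$ be the reduction modulo $p$ of $\big((t+y)^p-t^p-y^p\big)/p$. In the Hochschild cohomology ring $H^*$ of the additive group $k_+$, with trivial coefficients $k$, consider the classes
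$$\lambda_i=[t^{p^i}]\in H^1,\qquad \mu_i=[\omega^{p^{i-1}}]\in H^2 .$$
Both have degree $p^i$ in the grading by polynomial degree. For $p=0$ we only have $\lambda_0=[t]$. With polynomial cochains the ring is known \cite[I.4.27]{Jantzen}:
\begin{equation}\label{ring}
H^*=\begin{cases}
\bigwedge(\lambda_0),&p=0,\\
k[\lambda_i:i\ge0],&p=2,\\
\bigwedge(\lambda_i:i\ge0)\otimes k[\mu_i:i\ge1],&p>2.
\end{cases}
\end{equation}
For $p=2$ one has $\mu_i=\lambda_{i-1}^2$. In this section we use $p$-regular cochains. For $p>0$ their complex is the union of the polynomial complexes in the $p^n$-th roots of the variables. So (\ref{ring}) remains true with $i$ running through $\Z$.

Let $V=k+ky$, on which $t\in k_+$ acts by $f(y)\mapsto f(y+t)$. For a $p$-regular function $\beta(t,y)$ put
$$\delta\beta(s,t,y)=\beta(s,y)+\beta(t,y+s)-\beta(s+t,y).$$
For $e\in\E$ let $\mathcal Z_e$ be the space of those $\beta$, homogeneous of degree $e$, for which $\delta\beta(s,t,\cdot)\in V$ for all $s,t$. Let $\mathcal B_e$ be the subspace of the functions
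$$\gamma_0(t)+\gamma_1(t)y+h(y+t)-h(y),$$
where $\gamma_0,\gamma_1,h$ are $p$-regular and homogeneous of degrees $e,e-1,e$. Define a set $\E^*\subset\E$, and a function $\beta_e$ for each $e\in\E^*$, by the following table, in which $i,j\in\Z$. For $p=0$ put $\E^*=\emptyset$.
\begin{equation}\label{table}
\begin{array}{c|l|l}
 & \qquad e & \quad\beta_e(t,y)\\ \hline
p>2 & p^i & \omega(t,y)^{p^{i-1}}\\
p>2 & p^i+p^j\quad(i<j,\ ij\ne0) & t^{p^i}y^{p^j}\\
p>2 & 2+p^j\quad\ (j\ne0) & t^{p^j}y^2\\
p=2 & 2^i+2^j\quad(i\le j,\ ij\ne0) & t^{2^i}y^{2^j}
\end{array}
\end{equation}
The expansions in base $p$ show that no number occurs twice. For $p>0$ we have $1\in\E^*$ and $\beta_1=\omega^{1/p}$.

\begin{all}\head{Lemma}\label{coh}
If $e\notin\E^*$, then $\mathcal Z_e=\mathcal B_e$. If $e\in\E^*$, then $\mathcal Z_e=\mathcal B_e\oplus k\beta_e$.
\end{all}
\pf The map $\beta\mapsto[\delta\beta]$ embeds $\mathcal Z_e/\mathcal B_e$ in the part $H^2(V)_e$ of total degree $e$ of $H^2(k_+,V)$. Indeed, if $[\delta\beta]=0$, we may subtract a homogeneous $V$-valued cochain and assume $\delta\beta=0$. Putting $y=0$ then gives $\beta(t,s)=h(s+t)-h(s)$ with $h=\beta(\cdot,0)$.

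The connecting maps of $0\to k\to V\to V/k\to0$ are multiplication by $\pm\lambda_0$. So we have an exact sequence
$$0\to\big(H^2/\lambda_0H^1\big)_e\to H^2(V)_e\to\ker\big(\lambda_0:H^2\to H^3\big)_{e-1}.$$
For $p=0$ both outer terms vanish. For $p=2$ the kernel vanishes, and $H^2/\lambda_0H^1$ has the basis $\lambda_i\lambda_j$ $(i\le j,\ ij\ne0)$. For $p>2$ the space $H^2/\lambda_0H^1$ has a basis consisting of the $\mu_i$ and the $\lambda_i\lambda_j$ $(i<j,\ ij\neq0)$, and the kernel has the basis $\lambda_0\lambda_j$ $(j\ne0)$. These classes contribute exactly to the degrees in (\ref{table}). Hence $\dim H^2(V)_e\le1$, and $H^2(V)_e=0$ for $e\notin\E^*$.

In the four rows of (\ref{table}), $\delta\beta_e$ equals respectively
$$\omega(s,t)^{p^{i-1}},\qquad t^{p^i}s^{p^j},\qquad t^{p^j}(2sy+s^2),\qquad t^{2^i}s^{2^j}.$$
So $\beta_e\in\mathcal Z_e$. To see that $\beta_e\notin\mathcal B_e$, discard all monomials in which $y$ has exponent $0$ or $1$. Then $\beta_e$ remains non-zero, and $\mathcal B_e$ is spanned by what remains of $(y+t)^e-y^e$. If $e$ is an integral power of $p$, nothing remains. If $e=p^i+p^j$ with $i<j$, the monomial $t^{p^j}y^{p^i}$ remains. If $p>2$ and $e=2+p^j$, the term $2ty^{1+p^j}$ remains. Neither of these occurs in $\beta_e$.\B

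For $e\in\E$ and $\beta\in\mathcal Z_e$ consider the permutations
\begin{equation}\label{model}
(x,y)\longmapsto\big(a^ex+u+vy+\beta(t,ay),\ ay+t\big)\qquad(u,v,t\in k,\ a\in k^*)
\end{equation}
of $k^2$. We write $\tau_a$ for the map $(x,y)\mapsto(a^ex,ay)$.

\begin{all}\head{Proposition}\label{models}
The maps {\rm(\ref{model})} form a $(2,\ast)$-imprimitive algebraic group of type {\rm A}, whose blocks are the lines $y=\mathrm{const}$.
\end{all}
\pf Let $N$ be the group of the maps $(x,y)\mapsto(x+u+vy,y)$, and put $\sigma_t(x,y)=(x+\beta(t,y),y+t)$. Both $\sigma_t$ and $\tau_a$ normalize $N$. Homogeneity gives $\tau_a\sigma_t\tau_a^{-1}=\sigma_{at}$, and $\beta\in\mathcal Z_e$ gives $\sigma_t\sigma_s\in N\sigma_{s+t}$. So the maps (\ref{model}), which are the products $n\sigma_t\tau_a$ with $n\in N$, form a group. It induces $\AGL_1(k)$ on the lines, with kernel $N$, and $N$ is sharply transitive on the product of any two lines.

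Choose a $p$-power $q$ such that $qe\in\Z$ and $\beta^q$ is a polynomial. In the coordinates $x^q,y$ on the plane and $u^q,v^q,t,a$ on the group, the action and the group operations are regular.\B

We denote this group by $\sA_e$ if $\beta=0$, and by $\sA_e^*$ if $e\in\E^*$ and $\beta=\beta_e$.

\paragraph{\S3.} In this section $G$ has type A and $d=1$. By Proposition \ref{AC}, $N$ is a connected unipotent group of dimension $2$. The stabilizer $N_X$ is sharply transitive on any block other than $\Delta_X$, so it is connected of dimension $1$, and hence normal in $N$. Therefore $N$ acts on $\Delta_X$ as the sharply transitive group $N/N_X\simeq k_+$.

Fix a point $O$ and an affine coordinate $y$ on $\Ob$ vanishing at $\Delta_O$. Write $\rho(g)$ as $y\mapsto ay+t$, with $a=a(g)$ and $t=t(g)$. The unipotent radical $G_u$ is the kernel of $a$. As $N$ is transitive on $\Delta_O$, a maximal torus $T$ of $G_O$ is mapped onto $k^*$ by $a$, and bijectively so because $T\cap N=1$. Thus $G=G_u\rtimes T$.

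\begin{all}\head{Lemma}\label{coord}
There are $e\in\E$ and a $p$-isomorphism $\Omega\simeq k^2$, sending $O$ to $(0,0)$, under which each $g\in G$ acts as
$$(x,y)\mapsto\big(a^ex+f_g(y),\ ay+t\big).$$
Here $f_g(y)$ is $p$-regular on $G\times k$, and $f_g=0$ for $g\in T$.
\end{all}
\pf Identify $\Delta_O$ with $N/N_O\simeq k$. The group $G_{\Delta_O}=NT$ acts on it by maps $x\mapsto a^ex+\mathrm{const}$, for some $e\in\E$. The quotient map $G_u\to G_u/N$ has a regular cross section \cite{Ros}, and $t:G_u/N\to k$ is bijective. So there is a $p$-regular map $\sigma:k\to G_u$ with $t(\sigma(y))=y$ and $\sigma(0)=1$. Then $(x,y)\mapsto\sigma(y)x$ is a $p$-isomorphism $k^2\to\Omega$. Since $\sigma(ay+t)^{-1}g\,\sigma(y)\in G_{\Delta_O}$, the action has the stated form.

For the element of $T$ with parameter $a$, write $f_g(y)=\sum c_i(a)y^i$. Here $c_0=0$, and the group law gives
$$c_i(ab)=a^ec_i(b)+b^ic_i(a).$$
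If $i\ne e$, the symmetry in $a$ and $b$ yields $c_i(a)=\kappa_i(a^i-a^e)$ for a constant $\kappa_i$. If $i=e$, then $a^{-e}c_e(a)$ is a $p$-regular homomorphism $k^*\to k_+$, hence zero. Replacing $x$ by $x-\sum\kappa_iy^i$ makes $f_g$ vanish on $T$.\B

\begin{all}\head{Lemma}\label{inertia}
The coordinates in Lemma \ref{coord} can be chosen so that $\{f_n:n\in N\}=V$.
\end{all}
\pf The map $n\mapsto f_n$ is an injective homomorphism, and conjugation by $G_u$ acts on the functions $f_n$ by translating the variable. As $G_u$ is nilpotent, $N$ meets its centre in a subgroup of positive dimension. The corresponding functions are invariant under translations, hence constant. So all constants occur. They form a one-dimensional normal subgroup $Z$ of $G$, and the one-dimensional group $N/Z$ is central in $G_u/Z$.

Consequently $f_n(y+t)-f_n(y)$ does not depend on $y$. For $n\in N_O$ we have $f_n(0)=0$, so $f_n$ is additive. If $n\neq1$, then $f_n$ has no other zero, for otherwise $n$ would fix an independent pair. Hence $f_n=vy^q$, where $q=p^i$ for some $i\in\Z$, or $q=1$ if $p=0$. The exponent $q$ is the same for all $n\in N_O$, since a sum of two monomials of different degrees is not a monomial. Every $v\in k$ occurs, since $N_O$ is transitive on the block $y=1$. Now replace $x$ by $x^{1/q}$ and $e$ by $e/q$.\B

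For each $t\in k$, the elements $g\in G_u$ with $t(g)=t$ form a coset of $N$. For exactly one of them $f_g$ has no term in $y^0$ or $y^1$; call this function $\beta(t,y)$. It is obtained from $f_{\sigma(t)}(y)$ by deleting those terms, so it is $p$-regular on $k^2$. Conjugation by $T$ and uniqueness give $\beta(at,ay)=a^e\beta(t,y)$. Composing two such elements shows that $\delta\beta$ is $V$-valued. So $\beta\in\mathcal Z_e$, and $G$ is the group (\ref{model}).

Adding a homogeneous $V$-valued function to $\beta$ does not change this group. The substitution $x\mapsto x+h(y)$, with $h$ homogeneous of degree $e$, adds $h(y+t)-h(y)$ to $\beta$. The substitution $x\mapsto cx$ multiplies $\beta$ by $c$. By Lemma \ref{coh} we have proved

\begin{all}\head{Proposition}\label{solv}
A group of type {\rm A} with $d=1$ is equivalent to some $\sA_e$ with $e\in\E$, or to some $\sA_e^*$ with $e\in\E^*$.\B
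\end{all}

\paragraph{\S4.} Let now $G$ have type C and $d=1$. Fix a point $P$ and put $K=G_P$. The group $K$ is solvable by Lemma \ref{unip}, and it is $(2,\ast)$-imprimitive on $\Omega\setminus\Delta_P$. By Proposition \ref{solv} we may identify $\Omega\setminus\Delta_P$ with $k^2$ so that $K$ is $\sA_e$ or $\sA_e^*$. The function $y$ is an affine coordinate on $\Ob\setminus\{\Delta_P\}$, possibly raised to an integral power of $p$. So $G$ acts on $y$ by fractional linear maps.

Put $O=(0,0)$ and $I=(0,1)$. Let $\iota\in G$ be the element which interchanges $P$ and $O$ and fixes $I$. Then $\iota^2=1$, and $\iota$ induces $y\mapsto1/y$.

\begin{all}\head{Lemma}\label{inv}
We have $e=1$, and $\iota(x,y)=(-x/y^2,\,1/y)$ for $y\ne0$.
\end{all}
\pf The involution $\iota$ normalizes the stabilizer $K_O=L\rtimes T$ of $P$ and $O$. Here $T=\{\tau_a\}$, and the unipotent radical $L$ consists of the maps $\ell_v(x,y)=(x+vy,y)$. An algebraic automorphism of $L\simeq k_+$ is a scalar multiplication, so $\iota\ell_v\iota=\ell_{\kappa v}$ with $\kappa^2=1$. We also have
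$$\tau_a\ell_v\tau_a^{-1}=\ell_{a^{e-1}v},\qquad \iota\tau_a\iota\in L\tau_{1/a}.$$
Since scalars commute, $\iota\tau_a\iota$ and $\tau_a$ act alike on $L$. Hence $a^{1-e}=a^{e-1}$ for all $a$, and $e=1$.

Now $K_O=L\times T$, and $T$ is the set of its semisimple elements. So $\iota\tau_a\iota=\tau_{1/a}$. For $y\neq0$ we have $(x,y)=\ell_{x/y}\tau_yI$, and therefore
$$\iota(x,y)=\ell_{\kappa x/y}\,\tau_{1/y}\,I=(\kappa x/y^2,\,1/y).$$

Let $s\in K$ interchange $O$ and $I$. It has the form $s(x,y)=(-x+f(y),\,1-y)$. The element $\iota s$ permutes $P,O,I$ cyclically, so $(\iota s)^3=1$. It moves a general block through the values $y_0=y$, $y_1=1/(1-y)$, $y_2=(y-1)/y$, and $(1-y_0)(1-y_1)(1-y_2)=-1$. The coefficient of $x$ in $(\iota s)^3$ is thus
$$\prod_{i=0}^2\frac{-\kappa}{(1-y_i)^2}=-\kappa ,$$
and $\kappa=-1$.\B

\begin{all}\head{Proposition}\label{three}
A group of type {\rm C} with $d=1$ is equivalent to $\PGL_2(R)$ acting on $\PP^1(R)$, where $R=k[\varepsilon]/(\varepsilon^2)$, or $p>0$ and $R=W_2(k)$. The point stabilizer is $\sA_1$ in the first case and $\sA_1^*$ in the second.
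\end{all}
\pf We first show that $K$ determines $G$. Let $G'$, acting on $\Omega'$, be a second group with the same $K$, and define $P'$ and $\iota'$ as above. The set $K\iota K$ is the complement of $G_{\Delta_P}$, so $K$ and $\iota$ generate $G$; likewise $K$ and $\iota'$ generate $G'$. An element of either group restricts to a bijection between two subsets of $k^2$, each omitting at most one block. It is determined by its action outside any finite set of blocks. By Lemma \ref{inv}, $\iota$ and $\iota'$ have the same restriction. So there is an isomorphism $g\mapsto g'$ from $G$ onto $G'$ which is the identity on $K$ and sends $\iota$ to $\iota'$.

The bijection $gP\mapsto g'P'$ from $\Omega$ onto $\Omega'$ is equivariant, and it is the identity on $k^2=K\iota P$. The translates of the open set $k^2$ cover $\Omega$ and $\Omega'$. So this bijection is a $p$-isomorphism, and $G$ and $G'$ are equivalent.

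By Lemma \ref{inv}, $K$ is $\sA_1$ or $\sA_1^*$. It remains to identify the stabilizers $\AGL_1(R)$ of the two groups $\PGL_2(R)$, which have type C by Remark \ref{ex}. For the dual numbers, the coordinates $y+\varepsilon x$ give $\sA_1$. In $W_2(k)$ write the elements as $[y]-p[x]$, with Teichm\"uller representatives, and recall that $[t]+[y]=[t+y]-p[\omega(t,y)^{1/p}]$. Multiplication by $[a](1-p[v])$, followed by addition of $[t]-p[u]$, is the map
$$(x,y)\mapsto\big(ax+u+avy+\omega(t,ay)^{1/p},\ ay+t\big).$$
These maps form $\sA_1^*$.\B

\paragraph{\S5.} We can now put the three types together.

\begin{all}\head{Main Theorem}\label{main}
Let $G$ be an $(m,\ast)$-imprimitive algebraic group over an algebraically closed field $k$ of characteristic $p\ge0$. Then $m\le3$, and $G$ is connected and affine. If $U$ is the unipotent radical of the inertia subgroup, the action of $G/U$ on the $U$-orbits is equivalent to that of
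\begin{itemize}
\item[-] $\AGL_1(k)$ on $k$, or $\GL_2(k)$ on $k^2\setminus\{0\}$, if $m=2$;
\item[-] $\PGL_2(k)$ on $\PP^1(k)$, if $m=3$.
\end{itemize}
Suppose that the blocks have dimension $1$; this holds whenever $G_\Delta$ is primitive on $\Delta$. Then $G$ is equivalent to one of the following groups, all of which occur:
\begin{itemize}
\item $m=2$: the group $\sA_e$, for $e\in\E$, of the maps
$$(x,y)\mapsto(a^ex+u+vy,\ ay+t);$$
\item $m=2$, $p>0$: the group $\sA_e^*$, for $e$ and $\beta_e$ as in {\rm(\ref{table})}, of the maps
$$(x,y)\mapsto\big(a^ex+u+vy+\beta_e(t,ay),\ ay+t\big);$$
\item $m=2$: the group $\GL_2(k)$ on $k^2\setminus\{0\}$;
\item $m=3$: the group $\PGL_2(R)$ on $\PP^1(R)$, where $R=k[\varepsilon]/(\varepsilon^2)$, or $p>0$ and $R=W_2(k)$.
\end{itemize}
For $\sA_0$ and $\GL_2(k)$ the group $G_\Delta$ is imprimitive on $\Delta$. In all other cases of this list it induces the sharply $2$-transitive group $\AGL_1(k)$ on $\Delta$.
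\end{all}
\pf The first part is contained in Propositions \ref{types}, \ref{AC} and \ref{typeB}, and Proposition \ref{prim} shows that primitivity forces $d=1$. Let $d=1$. Types A and C are settled by Propositions \ref{solv} and \ref{three}. In type B we have $\dim\widehat\Omega=2=\dim\Omega$. So the orbits of the connected group $U$ are points, $U=1$, and Proposition \ref{typeB} applies. Existence is given by Proposition \ref{models} and Remark \ref{ex}.

In $\sA_e$ and $\sA_e^*$ the stabilizer of the block $y=0$ acts on it by the maps $x\mapsto a^ex+u$. These form $\AGL_1(k)$ if $e\ne0$, and the regular group $k_+$ if $e=0$. The group $\GL_2(k)$ induces the regular group $k^*$ on a block. Both regular groups have proper non-trivial subgroups, so they are imprimitive. Finally, the maximal ideal of $R$ is a block of $\PP^1(R)$. As its square is zero, its stabilizer acts on it by affine maps, and induces $\AGL_1(k)$.\B

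In particular, the two sharp $2$-transitivity hypotheses of \cite{BDS} both follow from sharp transitivity on $\Lambda_2$ and primitivity on a block, once there are infinitely many blocks. We show next that the list has no repetitions.

\begin{all}\head{Theorem}\label{iso}
The groups with one-dimensional blocks listed in the main theorem are pairwise non-isomorphic as abstract permutation groups.
\end{all}
\pf An isomorphism preserves the blocks, by Lemma \ref{normal}. So it preserves the type. The two groups of type C have the point stabilizers $\sA_1$ and $\sA_1^*$, so it suffices to treat type A.

Let a permutation $\Phi$ of $k^2$ conjugate $G\in\{\sA_e,\sA_e^*\}$ onto $G'\in\{\sA_{e'},\sA_{e'}^*\}$. On the blocks $\Phi$ normalizes $\AGL_1(k)$, so it induces a map $y\mapsto c\varphi(y)+c'$ with $\varphi\in\mathrm{Aut}(k)$. Applying a field automorphism to both coordinates normalizes each of our groups. Composing $\Phi$ with such a map and with an element of $G'$, we may assume that $\Phi$ fixes every block and the point $O$.

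Now $\Phi$ normalizes $N$. It also normalizes the group of the maps $(x,y)\mapsto(x+u,y)$, since these are the elements of $N$ which commute with the preimage of the translation group. Hence
$$\Phi(x,y)=\big(\chi(x)+h(y),\,y\big),$$
where $\chi$ is additive and $h$ is some function with $h(0)=0$. Conjugating $(x,y)\mapsto(x+vy,y)$ shows that $\chi(vy)=\chi(v)y$, so $\chi$ is linear. Therefore
$$\Phi\tau_a\Phi^{-1}(x,y)=\big(a^ex+h(ay)-a^eh(y),\ ay\big).$$
This map lies in $G'_O$. It follows that $e=e'$, and that $h(ay)-a^eh(y)=c(a)y$ for a function $c$ on $k^*$.

Suppose $G=\sA_e$ and $G'=\sA_e^*$, so that $p>0$ and $e>0$. We have $c(ab)=a^ec(b)+b\,c(a)$. If $e\ne1$, symmetry shows that $c(a)$ is a constant multiple of $a-a^e$. If $e=1$, then $c(a)/a$ is a homomorphism from the $p$-divisible group $k^*$ to $k_+$, hence zero. Since $h(a)=a^eh(1)+c(a)$, in both cases $h$ is a linear combination of $y^e$ and $y$. The conjugate of $(x,y)\mapsto(x,y+t)$ is
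$$(x,y)\mapsto\big(x+h(y+t)-h(y),\ y+t\big),$$
and it lies in $\sA_e^*$. Thus $\beta_e\in\mathcal B_e$, contrary to Lemma \ref{coh}.\B

\paragraph{\S6.} We finish with the biregular classification, in the setting of \cite{BDS}. Let $G$ have type A and $d=1$, and assume that the orbit maps $G\to\Omega$ are separable. Then $\Omega=G/G_O$, and the task is to describe the pair $(G,G_O)$. In this section cochains are ordinary polynomials.

\begin{all}\head{Theorem}\label{bireg}
Up to biregular isomorphism, $G=k^3\rtimes k^*$. Here $a\in k^*$ acts as $\mathrm{diag}(a^{e_1},a^{e_2},a^{e_3})$, and the product of $(x_1,x_2,x_3)$ and $(y_1,y_2,y_3)$ is
\begin{equation}\label{law}
\big(x_1+y_1+y_2^{h_2}x_3^{h_3}+\beta(x_3,y_3),\ x_2+y_2+\psi(x_3,y_3),\ x_3+y_3\big).
\end{equation}
The integers $h_2,h_3,e_3$ are $p$-powers, $e_2\in\Z$, and $e_1=h_2e_2+h_3e_3$. Moreover $G_O=H\rtimes k^*$, and one of the following holds.
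\begin{itemize}
\item[$a)$] $H=\{(0,w,0)\}$ and $\psi=0$. Either $\beta=0$, or $p>0$, $e_1=e_3\deg\beta$, and $\beta$ is $\omega^{p^i}$ or $x_3^{p^i}y_3^{p^j}$ with $0\le i<j$.
\item[$b)$] $H=\{(0,w,0)\}$, $p>2$, and $\psi=x_3^{p^i}y_3^{p^j}$ with $0\le i<j$. We have $e_2=e_3\deg\psi$ and $\{h_2p^i,h_2p^j\}=\{h_3,q\}$ for some $q$, and
$$\beta=\begin{cases}\frac12x_3^{2h_3}y_3^q,&\text{if }h_3<q,\\
x_3^{h_3+q}y_3^{h_3}+\frac12x_3^qy_3^{2h_3},&\text{if }h_3>q.\end{cases}$$
\item[$c)$] $H=\{(w,w^2,0)\}$, $p=2$, $\beta=\psi=0$, $h_2=1$, and
$$e_1=-h_3e_3,\qquad e_2=-2h_3e_3.$$
\end{itemize}
The groups in $c)$ satisfy all the hypotheses of \cite{BDS}, and none of them is biregularly isomorphic, as a transformation group, to a group in $a)$ or $b)$.
\end{all}
\pf We use $T$, $N$ and $Z$ from \S3, and put $H=N_O$. Formula (\ref{model}) shows that $Z$ is the centre of $G_u$. Each of $Z$, $N/Z$, $G_u/N$ is isomorphic to $k_+$; let $e_1,e_2,e_3$ be the weights of $T\simeq k^*$ on them. As $T$ is faithful on $G_u/N$, we may take $e_3$ to be a $p$-power.

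The regular sections of the central extension $G_u\to G_u/Z$ form an affine space under a rational $T$-module. Since $T$ is linearly reductive, one of them is $T$-equivariant. The same holds for $G_u/Z\to G_u/N$. Composing, we obtain an equivariant section $\sigma$ of $G_u\to G_u/N$, which we normalize by $\sigma(0)=1$.

The extension $N\to N/Z$ splits. This is clear from (\ref{ring}) if $p=0$. If $p>0$, commutativity of $N$ excludes the classes $\lambda_i\lambda_j$ with $i<j$, and the exponent $p$ of $N$ excludes the classes $\mu_i$. The splitting can again be chosen equivariant. So $N=k^2$, with $T$ acting diagonally.

Conjugation by $\sigma(x_3)$ sends $(y_1,y_2)$ to $(y_1+c(y_2,x_3),y_2)$, for a bi-additive polynomial $c$. By Lemma \ref{inertia}, $c$ has no zero with $y_2x_3\ne0$. Hence $c$ is a non-zero multiple of $y_2^{h_2}x_3^{h_3}$ for some $p$-powers $h_2,h_3$, and $e_1=h_2e_2+h_3e_3$. Write the elements of $G_u$ as $(x_1,x_2)\sigma(x_3)$. We obtain (\ref{law}), up to the coefficient of $c$. The polynomials $\beta$ and $\psi$ are zero or homogeneous, of degrees $e_1/e_3$ and $e_2/e_3$.

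The group $H\simeq k_+$ is $T$-stable and maps bijectively onto $N/Z$. In terms of a suitable coordinate $w$ on $H$ we thus have $H=\{(g(w),w^r)\}$, with $g$ an additive polynomial and $r$ a $p$-power.

Suppose $r>1$. Since $w$ is a coordinate on $H$, the linear term of $g$ is non-zero. Comparing weights gives $e_2=re_1$, whence
$$e_1(1-h_2r)=h_3e_3 .$$
The positive integer $h_2r-1$ is prime to $p$ and divides a $p$-power, so it equals $1$. Therefore $p=r=2$, $h_2=1$, and $e_1,e_2$ are as in $c)$. As they are negative, $\beta=\psi=0$, and homogeneity makes $g$ linear. Rescaling $x_1$, and then $x_3$, gives $c)$.

Suppose $r=1$. The substitution $x_1\mapsto x_1-g(x_2)$ is equivariant, preserves $c$, and gives $H=\{(0,w,0)\}$. By (\ref{ring}), $H^2$ has dimension at most $1$ in each degree. Changing $\sigma$, we may therefore assume that $\psi$ is a scalar multiple of a cocycle $\omega^{p^i}$ or $x_3^{p^i}y_3^{p^j}$ with $i<j$, or that $\psi=0$.

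If $\psi=0$, then $\beta$ is a cocycle and can be normalized in the same way. Rescaling $x_1$ and $x_2$ gives $a)$. If $\psi\ne0$, rescale $x_2$ and $x_1$ so that the scalar factors in $\psi$ and $c$ are $1$. Associativity then reads
$$z_1^{h_3}\psi(z_2,z_3)^{h_2}=\beta(z_1,z_2)+\beta(z_1+z_2,z_3)-\beta(z_2,z_3)-\beta(z_1,z_2+z_3).$$
So $\lambda_l[\psi^{h_2}]=0$, where $h_3=p^l$. By (\ref{ring}) this forces $p>2$, $\psi=x_3^{p^i}y_3^{p^j}$ and $h_3\in\{h_2p^i,h_2p^j\}$. The polynomials displayed in $b)$, which are those of \cite{BDS}, solve the equation. Two homogeneous solutions differ by a cocycle of degree $2h_3+q$, and $H^2$ vanishes in this degree. A further change of $\sigma$ gives $b)$.

It remains to examine $c)$. The function $x_1^2+x_2$ is a coordinate on $N/H$. In the resulting coordinates on $\Omega=G/G_O\simeq k^2$, the element $(u_1,u_2,u_3,a)$ acts as
$$(x,y)\mapsto\big(a^{e_2}x+u_1^2+u_2+u_2^2\,y'^{\,2h_3},\ y'\big),\qquad y'=a^{e_3}y+u_3 .$$
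The orbit maps are separable, and the substitution $x\mapsto x^{1/(2h_3)}$ turns this group into $\sA_{-1}$. So it is sharply transitive on $\Lambda_2$, and it induces sharply $2$-transitive groups on $\Ob$ and on each block. In $c)$ the Lie algebra of $G_O$ contains that of the centre $Z$ of $G_u$. In $a)$ and $b)$ the two Lie algebras intersect trivially. This proves the last assertion.\B

\begin{all}\head{Remark}{\rm
Cases $a)$ and $b)$ are the normal forms in the main theorem of \cite{BDS}, acting on $G/G_O$ as in \cite[Remark 6]{BDS}. The value $e_1=0$ gives groups equivalent to $\sA_0$, which are not $2$-transitive on a block. Case $c)$ does not occur there. The decomposition $N=Z\times N_O$ of \cite[Proposition 5]{BDS} always holds for the abstract groups. In case $c)$, however, the two factors are tangent, so it is not a direct product of algebraic groups. The smallest example has $h_3=e_3=1$. It is the Heisenberg group in characteristic $2$, extended by a torus with weights $(-1,-2,1)$.}
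\end{all}

\end{document}
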